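# Sharp oracle inequalities and minimax rates for dynamic network models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of the tensor of connection probabilities in the Dynamic Stochastic Block Model (DSBM) of Pensky (2019). We construct an estimator that satisfies an oracle inequality with leading constant one and a remainder proportional to the unknown largest connection probability. The estimator needs no knowledge of the number of classes, the number of membership switches, the sparsity or the smoothness, and the classes need not be balanced. For Sobolev connection probabilities we find the minimax risk, up to a constant, for every number of classes, switching rate, sparsity level, radius and smoothness $\nu>0$. The rate has two new features. The price of a switch decreases when the expected degrees fall below one. Moreover, there is a transition at $\nu=1/2$, at and below which switches make the connection probabilities themselves harder to estimate.

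## 1. Introduction

Many networks are recorded repeatedly, and both their communities and the strength of the ties between communities change from one recording to the next. We consider an undirected network with $n$ nodes observed at the instants $t_l=l/L$, $l=1,\dots,L$. The edge indicators $\mathbf B_{i,j,l}$, $i<j$, are independent Bernoulli variables with means $\Lambda_{i,j,l}$. In the DSBM, node $i$ has a label $z_l(i)\in\{1,\dots,m\}$ at time $t_l$, and
$$\Lambda_{i,j,l}=G_{z_l(i),z_l(j),l},\qquad i\ne j,$$
where $G$ is symmetric in its first two indices. The goal is to estimate $\Lambda$.

For a single network, the minimax rate was found by Gao et al. (2015). Klopp et al. (2017) extended it to probabilities bounded by $\rho$. For unbalanced classes, their estimator uses the value of $\rho$, and its data-driven version loses a diverging factor.

The dynamic theory is due to Pensky (2019), whose theorems we cite with the arXiv numbering. That paper proves an oracle inequality for penalized least squares, and lower bounds for dense networks in which at most $n_0$ nodes switch per step. Its estimator depends on $n_0$, and adaptation to $n_0$ is left open. For Sobolev classes it assumes balanced communities and leaves a logarithmic gap. Its result for sparse networks requires a known $\rho$, balance and a sup-norm condition on projections, and comes without a lower bound.

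Later work includes spectral clustering with changing memberships (Pensky and Zhang, 2019; Keriven and Vaiter, 2022; Lin and Lei, 2024) and graphon estimators with latent variables shared across time or layers (Dufour and Olhede, 2026; Lee et al., 2026; Song and Olhede, 2026). To our knowledge, the gaps listed above have remained open.

This paper makes three contributions. First, we prove an oracle inequality with leading constant one, for arbitrary linear models, whose remainder scales with the unknown $\|\Lambda\|_\infty$. It appears to be new even for $L=1$. Second, we give a penalty that adapts to $n_0$ and to all other parameters. Third, we determine the minimax risk over Sobolev classes. For $L\ge2$ and the loss $\|\widehat\Lambda-\Lambda\|^2/(n^2L)$, it is of order
$$\min\left\{\rho^2,\ \rho\left[\frac{\log m}{nL}+\frac{n_0}{n^2}\log\Big(m+\frac{mn\min(1,n\rho)}{n_0}\Big)+\frac{m^2D^*}{n^2L}\right]\right\}.$$
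Here $D^*$ is an explicit effective dimension, which depends on the number of switches when $\nu\le1/2$.

Section 2 introduces notation and Section 3 the estimator. Sections 4 and 5 contain the upper and lower bounds. Section 6 treats dynamic graphons, and Section 7 lists what remains open. The proofs are in Section 8.

## 2. Notation and data structures

### 2.1. Notation

Throughout, $n\ge4$, $[k]=\{1,\dots,k\}$, $N=n(n-1)/2$ and $M=m(m+1)/2$. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $d_H$ for the Hamming distance, and $d(l,l')$ for the circular distance on $[L]$. Minima ($\wedge$), maxima ($\vee$) and powers of vectors are taken coordinatewise. Terms of the form $S\log(\cdot)$ vanish when $S=0$. The constants in $\lesssim$ and $\asymp$ depend only on the quantities $\nu,\kappa,\gamma,\aleph$ introduced below, unless stated otherwise.

A *labeling* with $m$ classes is a sequence $z$ of maps $z_l:[n]\to[m]$. Classes may be empty. A *switch at time $l$* is a pair $(i,l)$ with $z_{l+1}(i)\ne z_l(i)$. Let $S(z)$ be the number of switches. If $S(z)>0$, let $\tau(z)$ be the largest power of two dividing all switch times.

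### 2.2. Vectorization

As in Pensky (2019), we stack the entries of $\mathbf B$ and $\Lambda$ with $i<j$ into vectors $a,\theta\in\mathbb R^{NL}$, so that $\|\Lambda-\Lambda'\|^2=2\|\theta-\theta'\|^2$. The true values are $\Lambda^*$ and $\theta^*$. The vector generated by $z$ and $G$ is $\theta(z,G)$.

Index the unordered pairs of classes by $k\in[M]$. Let $g_k\in\mathbb R^L$ be the corresponding curve of $G$, and let $w_k(l)$ be the number of pairs of nodes that occupy the pair $k$ at time $l$. With $\|g\|_w^2=\sum_lw(l)g^2(l)$,
$$\|\theta(z,G)-\theta(z,G')\|^2=\sum_k\|g_k-g_k'\|_{w_k}^2.\tag{1}$$
Put $W_k=\sum_lw_k(l)$ and $v_k=\sum_{l<L}|w_k(l+1)-w_k(l)|$. A switch moves fewer than $n$ pairs of nodes, so
$$\sum_kW_k=NL,\qquad \sum_kv_k\le2nS(z),\qquad \|w_k\|_\infty\le N\wedge(W_k/L+v_k).\tag{2}$$

## 3. Assumptions and estimation

### 3.1. The classes of networks

Let $H$ be an orthogonal $L\times L$ matrix, and let $\varphi_j$ be its $j$-th row multiplied by $\sqrt L$. Define
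$$c_j(g)=L^{-1}\langle g,\varphi_j\rangle,\qquad |g|_\nu^2=\sum_j(j-1)^{2\nu}c_j^2(g).$$
Let $2\le m\le n$, $0\le S\le n(L-1)$ and $0<\rho\le1$. We consider two classes of DSBMs with $m$ classes, $S(z)\le S$ and $0\le G\le\rho$.

- The Sobolev class $\mathcal D$ requires $|g_k|_\nu\le R$ for all $k$, where $\nu,R>0$. Condition (A0) of Pensky (2019) is the case $R^2=K_0/L$.
- The class $\mathcal D_0$ requires that at most $s$ of the coefficients $c_j(g_k)$ are nonzero, where $1\le s\le ML$.

Some results use the following conditions, with a constant $\kappa\ge1$.

**(H1).** $\sum_{j\le D}\varphi_j^2(l)\le\kappa D$ for all $D,l\in[L]$.

**(H2).** $\varphi_1=\mathbf 1$, and for each $D<L$ there is a symmetric matrix $\mathbf K_D$ with columns in $\operatorname{span}(\varphi_1,\dots,\varphi_D)$ such that $\mathbf K_D\mathbf 1=\mathbf 1$ and
$$\sum_{l':\,d(l,l')\ge y}|\mathbf K_D(l,l')|\le\kappa\Big(1\wedge\frac{L}{Dy}\Big),\qquad l\in[L],\ y\ge0.$$

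Both hold with $\kappa=2$ for the real trigonometric basis ordered by frequency. Indeed, take for $\mathbf K_D$ the Fejér kernel with frequencies below $\lceil D/2\rceil$. Its entries are nonnegative and at most $L/(2D\,d^2(l,l'))$. Both also hold for the Haar and Walsh–Paley bases, with $\mathbf K_D$ a dyadic averaging operator.

### 3.2. The estimator

Let $\mathcal V$ be a finite indexed family of subspaces of $\mathbb R^{NL}$, with penalties such that
$$\operatorname{Pen}(V)\ge\dim V,\qquad\sum_{V\in\mathcal V}e^{-\operatorname{Pen}(V)}\le1.\tag{3}$$
Fix an orthonormal basis of each $V$ and a number $t_0\ge1$.

A *candidate* is a triple $\alpha=(V,r,f)$. Here $V\in\mathcal V$, the *scale* $r=r_\alpha$ is an integer power of two in $[1/(n^2L),1]$, and $f=f_\alpha\in V$ has coordinates in $\sqrt r\,\mathbb Z$ and norm at most $2\sqrt{NL}$. Set
$$u_\alpha=(f\vee0)\wedge r,\qquad \operatorname{cost}_\alpha=\tfrac18\|f-u_\alpha\|^2+160\,r\,(\operatorname{Pen}(V)+t_0).$$
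With $h=u_\alpha-u_\beta$, we compare two candidates by the antisymmetric statistic
$$T(\alpha,\beta)=\langle a,h\rangle+\frac{\operatorname{sign}(r_\alpha-r_\beta)}{32}\Big\langle a,\ |h|\wedge\frac{h^2}{r_\alpha\wedge r_\beta}\Big\rangle-\operatorname{cost}_\alpha+\operatorname{cost}_\beta.$$
For a probability vector $\pi$ on the finite set of candidates, let $u_\pi=\sum_\alpha\pi_\alpha u_\alpha$ and
$$F(\pi,\beta)=\|u_\pi\|^2-\|u_\beta\|^2+\sum_\alpha\pi_\alpha\Big[\tfrac12\|u_\alpha-u_\beta\|^2-2T(\alpha,\beta)\Big].$$
The estimator is
$$\widehat\theta=u_{\widehat\pi},\qquad\widehat\pi\in\arg\min_\pi\max_\beta F(\pi,\beta),\tag{4}$$
and $\widehat\Lambda$ is the corresponding tensor.

Criterion (4) combines $Q$-aggregation (Dai et al., 2012) with estimation by pairwise tests (Birgé, 2006). Birgé (2014) used tests to handle an unknown sup-norm in density estimation. The second term of $T$ is a correction in the spirit of Catoni (2012). It handicaps the candidate with the smaller scale by an empirical variance, so that a candidate cannot gain by understating the noise.

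### 3.3. The family of models

For a labeling $z$ with $m\in[n]$ classes, define
$$\operatorname{pen}(z)=(n+S(z))\log m+S(z)\log\frac{enL}{\tau(z)S(z)}.$$
The *universal family* consists of the zero space, with penalty 1, and of the following spaces for every $m$ and $z$.

*Coordinate spaces.* For nonempty $J\subseteq[M]\times[L]$, let $V(z,J)$ consist of all $\theta(z,G)$ with real $G$ such that $c_j(g_k)=0$ for $(k,j)\notin J$. Its penalty is $2\operatorname{pen}(z)+2|J|\log(eML/|J|)+2$.

*Smoothing spaces of order $D\in[L]$.* These have the form $\{\theta(z,G):g_k\in U_k\text{ for all }k\}$ and penalty $2\operatorname{pen}(z)+5MD+2$. There are two types.

(a) Fix an integer $0\le q\le\lceil2\log_2m\rceil$, and let $E_i=\operatorname{span}\{\varphi_j:2^iD<j\le2^{i+1}D,\ j\le L\}$. The space $U_k$ is spanned by $\varphi_1,\dots,\varphi_D$ and, for each $0\le i<q$, by the leading $\lfloor D/\min(i+1,q-i)^2\rfloor$ eigenvectors of the form $\|\cdot\|_{w_k}^2$ on $E_i$. If $E_i$ has fewer eigenvectors, all are taken.

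(b) Going from left to right, cut $[L]$ into maximal intervals $I$ that are either singletons or satisfy
$$|I|\le\frac LD,\qquad\sum_{l\in I}w_k(l)\le\frac{W_k}D,\qquad\sum_{l,l+1\in I}|w_k(l+1)-w_k(l)|\le\frac{v_k}D.\tag{5}$$
The space $U_k$ consists of the vectors that are constant on these intervals.

**Lemma 1.** *The universal family, which depends only on $n$, $L$ and $H$, satisfies (3).*

## 4. Oracle inequalities and upper bounds

Let $\rho_*=\|\Lambda^*\|_\infty\vee(n^2L)^{-1}$ and $\rho_t=1\wedge\rho_*e^{t/(4t_0)}$.

**Theorem 1.** *Let $\Lambda^*$ be arbitrary and let $\mathcal V$ satisfy (3). For every $t>0$, with probability at least $1-3e^{-t}$,*
$$\|\widehat\theta-\theta^*\|^2\le\min_{V\in\mathcal V}\Big\{\operatorname{dist}^2(\theta^*,V)+641\rho_*(\operatorname{Pen}(V)+t_0)\Big\}+320\rho_t(1+t).\tag{6}$$
*Moreover, for an absolute constant $C$,*
$$\mathbb E\|\widehat\theta-\theta^*\|^2\le\min_{V\in\mathcal V}\Big\{\operatorname{dist}^2(\theta^*,V)+C\rho_*(\operatorname{Pen}(V)+t_0)\Big\}.\tag{7}$$

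**Remark 1 (Comparison).** The spaces and the penalty in Theorem 1 of Pensky (2019), with $J\neq\emptyset$, satisfy (3). For them, (6) lowers the leading constant from 3 to 1 in the norm of $\theta$ and multiplies the penalty by $\rho_*$, at the price of a larger numerical constant in the remainder. Theorem 5 of that paper has the factor $\rho\vee(m/n)^2$ in place of $\rho_*$, under the additional assumptions listed in Section 1.

From now on, $\widehat\Lambda$ uses the universal family and $t_0=1$. Define the clustering complexity
$$\mathrm{Cl}=(n+S)\log m+S\log\Big(1+\frac{nL(1\wedge n\rho)}S\Big).$$
Put $A=R^2n^2L/(\rho m^2)$, $P_S=m^2\wedge(1+S/n)$ and
$$\Gamma(D)=\begin{cases}1,&\nu>1/2,\\ \log\big(e+\min\{m^2,S/(nD)\}\big),&\nu=1/2,\\ \min\{P_S,L/D\}^{1-2\nu},&\nu<1/2.\end{cases}$$
Let $D^*$ be the largest $D\in[L]$ such that $D^{2\nu+1}\le A\,\Gamma(D)$, and let $D^*=1$ if there is none. Explicitly, $D^*\asymp1\vee(L\wedge D_\nu)$, where
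$$D_\nu=\begin{cases}A^{1/(2\nu+1)},&\nu>1/2,\\ \big[A\log\big(e+\min\{m^2,S/(n\sqrt A)\}\big)\big]^{1/2},&\nu=1/2,\\ (AP_S^{1-2\nu})^{1/(2\nu+1)}\wedge(AL^{1-2\nu})^{1/2},&\nu<1/2.\end{cases}$$
With $\lambda=\log(eML/s)$, the rates for the two classes are
$$\Psi=\rho^2\wedge\frac{\rho\,(\mathrm{Cl}+m^2D^*)}{n^2L},\qquad\Psi_0=\rho^2\wedge\frac{\rho\,(\mathrm{Cl}+s\lambda)}{n^2L}.$$

The next lemma replaces the assumption of balanced classes.

**Lemma 2.** *Assume (H1), and let the basis be trigonometric if $\nu=1/2$. Let $S(z)\le S$ and $|g_k|_\nu\le R$ for all $k$. Then, for each $D\in[L]$, some smoothing space $V$ of order $D$ associated with $z$ satisfies*
$$\operatorname{dist}^2(\theta(z,G),V)\lesssim n^2LR^2D^{-2\nu}\Gamma(D).$$

**Theorem 2.** *Let $\rho\ge1/(n^2L)$.*

*(i) If the basis is as in Lemma 2, then $\sup_{\mathcal D}\mathbb E\|\widehat\Lambda-\Lambda\|^2\lesssim n^2L\,\Psi$.*

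*(ii) Over the networks in $\mathcal D$ whose classes always have at most $\aleph n/m$ nodes, the same bound holds with $\Gamma\equiv1$, for every $H$ and every $\nu>0$.*

*(iii) For every $H$, $\sup_{\mathcal D_0}\mathbb E\|\widehat\Lambda-\Lambda\|^2\lesssim n^2L\,\Psi_0$.*

If $\rho<1/(n^2L)$, fewer than one edge is expected in total. Then $\Psi=\Psi_0=\rho^2$, and the zero estimator attains this rate.

Taking $S=n_0(L-1)$ shows that adaptation to $n_0$ costs only a constant factor. This answers the question in Section 8 of Pensky (2019). Part (ii) also removes the factor $\log(n/m)$ from Corollary 2 of that paper.

## 5. Lower bounds for the risk

In the next two theorems we assume that $S\ne1$ or $\log L\le n$. This always holds when $S=n_0(L-1)$. Infima are over all estimators.

**Theorem 3.** *Assume (H2), and let the basis be trigonometric if $\nu=1/2$. There is $c=c(\nu,\kappa)>0$ such that*
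$$\inf_{\widetilde\Lambda}\sup_{\Lambda\in\mathcal D}\mathbb P_\Lambda\Big\{\frac{\|\widetilde\Lambda-\Lambda\|^2}{n^2L}\ge c\,\Psi\Big\}\ge\frac19.$$
*This remains true if at most $\lceil S/L\rceil$ switches are allowed at any one time.*

Together, Theorems 2 and 3 give the minimax rate with no restriction linking the parameters.

**Corollary 1.** *Take the trigonometric basis and any $n\ge4$, $L\ge1$, $2\le m\le n$, $0\le n_0\le n$, $0<\rho\le1$, $R>0$ and $\nu>0$. Let $S=n_0(L-1)$. Over the networks in $\mathcal D$ with at most $n_0$ switches at each time,*
$$\inf_{\widetilde\Lambda}\sup_\Lambda\frac{\mathbb E\|\widetilde\Lambda-\Lambda\|^2}{n^2L}\asymp\Psi,$$
*with constants depending only on $\nu$. The single estimator $\widehat\Lambda$ attains this rate whenever $\rho\ge1/(n^2L)$.*

**Remark 2 (The transition at $\nu=1/2$).** For $\nu\le 1/2$, a curve can concentrate its variation on short periods, and the nodes can fill the corresponding classes during just those periods. Take $m=n$, $L=n^2$, $\rho=R=1$ and $\nu=1/4$. Without switches the rate is $n^{-2/3}$. With one switch per step it is $n^{-1/2}$, although the clustering term is only of order $n^{-2}\log n$. Thus the risk is not, in general, the risk for fixed memberships plus a clustering term.

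**Theorem 4.** *Let $\varphi_1=\mathbf 1$ and $\max_j\|\varphi_j\|_\infty\le\kappa$. Suppose that, for some $\gamma>0$,*
$$s\ge4\vee\gamma m^2,\qquad\gamma\,s\lambda\min(\lambda,s/m^2)\le\rho n^2L.\tag{8}$$
*Then the conclusions of Theorem 3 hold for $\mathcal D_0$ and $\Psi_0$, with $c=c(\gamma,\kappa)$.*

Compared with Theorem 3 of Pensky (2019), this covers sparse networks and all values of $n_0$ and $m$. The condition $s^2\log(2LM/s)\le68LMn^2$ used there implies the second inequality in (8) with $\rho=1$ and a small absolute $\gamma$.

## 6. Dynamic graphon estimation

Let $\Lambda_{i,j,l}=\rho f(\zeta_i,\zeta_j,t_l)$, where $f$ takes values in $[0,1]$ and is symmetric in its first two arguments, and the $\zeta_i\in[0,1]$ are arbitrary. Put $b_j(x,y)=\sqrt L\,c_j(f(x,y,\cdot))$. Following Pensky (2019), assume that $[0,1]$ splits into $r_0$ intervals such that, on each product of two of them,
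$$|b_j(x,y)-b_j(x',y')|^2\le K_1(|x-x'|+|y-y'|)^{2\nu_1},\qquad\sum_j(j-1)^{2\nu_2}b_j^2(x,y)\le K_2.$$
We consider two cases.

- If $K_1=0$ and $2\le r_0\le n$, set $\eta=r_0^2/(\rho n^2)$ and $\bar m=r_0$.
- If $r_0$ is fixed and $0<\nu_1\le1$, set $\eta=(\rho n^2)^{-\nu_1/(\nu_1+1)}$ and $\bar m=n$.

**Corollary 2.** *If $\eta\le1$, then*
$$\frac{\mathbb E\|\widehat\Lambda-\Lambda\|^2}{n^2L}\le C\left[\rho^2\min\Big\{\eta,\ \frac{\eta^{2\nu_2/(2\nu_2+1)}}L\Big\}+\frac{\rho\log\bar m}{nL}\right].$$
*Here $C$ depends only on $K_1,K_2,\nu_1,\nu_2$ and, in the second case, $r_0$.*

For $\rho=1$, this is the expression given as a lower bound in Theorem 7 of Pensky (2019). The extra logarithmic factors in Corollary 3 of that paper are therefore unnecessary.

## 7. Discussion

The results above leave the following questions open.

1. **(Sparse coefficients).** We do not determine the rate over $\mathcal D_0$ when (8) fails.
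2. **(Two boundary cases).** At $\nu=1/2$ we treat only the trigonometric basis. We also omit the lower bound when a single switch is allowed in total and $L>e^n$. There one expects an iterated logarithm, as for signals with one jump (Gao et al., 2020).
3. **(Computation).** Like penalized least squares, (4) searches over all labelings. We make no claim about polynomial-time procedures.

## 8. Supplemental material: proofs

### 8.1. Proof of Theorem 1

**Reduction to pairwise comparisons.** By antisymmetry of $T$ and the identity
$$\tfrac12\sum_{\alpha,\beta}\pi_\alpha\pi_\beta\|u_\alpha-u_\beta\|^2=\sum_\beta\pi_\beta\|u_\beta\|^2-\|u_\pi\|^2,$$
we have $\sum_\beta\pi_\beta F(\pi,\beta)=0$ for every $\pi$. The function $\sum_\beta\pi'_\beta F(\pi,\beta)$ is convex in $\pi$ and linear in $\pi'$. The minimax theorem therefore gives $F(\widehat\pi,\beta)\le0$ for all $\beta$.

Let $V_*$ attain the minimum in (6), and let $r_*$ be the scale in $[\rho_*,2\rho_*)$. Fix $\beta=(V_*,r_*,f_\beta)$, where $f_\beta$ is a lattice point nearest to the projection of $\theta^*$ on $V_*$. Its norm is at most $2\sqrt{NL}$, so $\beta$ is a candidate. Since $u_\beta$ is the projection of $f_\beta$ on a cube containing $\theta^*$,
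$$\|u_\beta-\theta^*\|^2+\|f_\beta-u_\beta\|^2\le\|f_\beta-\theta^*\|^2\le\operatorname{dist}^2(\theta^*,V_*)+r_*\dim V_*/4.$$
For each $\alpha$, put $h=h_\alpha=u_\alpha-u_\beta$ and
$$X_\alpha=T(\alpha,\beta)+\operatorname{cost}_\alpha-\operatorname{cost}_\beta-\langle\theta^*,h\rangle,\qquad Z=\max_\alpha\big\{X_\alpha-\operatorname{cost}_\alpha-\tfrac14\|h_\alpha\|^2\big\}.$$
The inequality $F(\widehat\pi,\beta)\le0$ yields
$$\|\widehat\theta-\theta^*\|^2\le\|u_\beta-\theta^*\|^2+2\operatorname{cost}_\beta+2Z\le\operatorname{dist}^2(\theta^*,V_*)+641\rho_*(\operatorname{Pen}(V_*)+t_0)+2Z.$$
It remains to show that $Z\le160\rho_t(1+t)$ with probability at least $1-3e^{-t}$.

**Weights for the union bound.** For $\alpha=(V,r,f)$, write $r=2^jr_*$ and set
$$x_\alpha=\frac{\|f-u_\beta\|^2}{512r}+5\operatorname{Pen}(V).$$
For every real $y$, $\sum_{i\in\mathbb Z}e^{-(i-y)^2/512}\le1+\sqrt{512\pi}<e^4$. By (3), the sum of $e^{-x_\alpha}$ over the candidates of any one scale is thus at most 1. Also, $\|f-u_\beta\|^2\le2\|f-u_\alpha\|^2+2\|h\|^2$ gives
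$$32rx_\alpha\le\tfrac18\|h\|^2+\operatorname{cost}_\alpha-160rt_0.\tag{9}$$
Let $\xi=a-\theta^*$.

**Candidates with $j<0$.** For a fixed vector $y$ with $\|y\|_\infty\le\sigma$, define
$$Y_\sigma(y)=\langle\xi,y\rangle-\frac{\langle a,y^2\rangle}{32\sigma}.$$
Put $y'=y/(32\sigma)$. Since $e^{x-x^2}\le1+x$ for $x\ge-1/2$, we have $\mathbb Ee^{\langle a,y'-y'^2\rangle}\le\prod_i(1+\theta_i^*y_i')\le e^{\langle\theta^*,y'\rangle}$. Hence, however small $\sigma$ is,
$$\mathbb P\{Y_\sigma(y)>32\sigma x\}\le e^{-x}.\tag{10}$$

Let $\sigma_i=2^{-i}r_*$ and decompose
$$h=h^0+\sum_{i=1}^{|j|}h^i,\qquad h^0=u_\alpha-(u_\beta\wedge r),\qquad h^i=(u_\beta\wedge\sigma_i)-(u_\beta\wedge2\sigma_i).$$
In each coordinate the nonzero summands have the same sign. Moreover, $|h^0|\le r$, $|h^i|\le\sigma_i$ and $\sigma_i\ge r$. Therefore
$$\frac{(h^0)^2}r+\sum_{i=1}^{|j|}\frac{(h^i)^2}{\sigma_i}\le|h|\wedge\frac{h^2}r,\qquad\text{so that}\qquad X_\alpha\le Y_r(h^0)+\sum_{i=1}^{|j|}Y_{\sigma_i}(h^i).$$
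Apply (10) to $h^0$ with $x=x_\alpha+|j|+t$. Apply it with $x=i+t$ to the vectors $h^i$, $i\ge1$, which do not depend on $\alpha$. Outside the exceptional events,
$$X_\alpha\le32rx_\alpha+80r_*(1+t).$$
By (9), these candidates contribute at most $160\rho_*(1+t)$ to $Z$.

**Candidates with $j\ge0$.** Let $y=h+(|h|\wedge(h^2/r_*))/32$. Then $|y|\le2|h|\le2r$ and
$$X_\alpha\le\langle\xi,y\rangle+\langle\theta^*,y-h\rangle\le\langle\xi,y\rangle+\|h\|^2/32.$$
With $\epsilon=(j+1)/(32r)$,
$$\frac1\epsilon\log\mathbb Ee^{\epsilon\langle\xi,y\rangle}\le\frac1\epsilon\sum_i\theta_i^*(e^{\epsilon y_i}-1-\epsilon y_i)\le2r_*\epsilon e^{2\epsilon r}\|h\|^2\le\frac3{32}\|h\|^2,$$
because $(j+1)2^{-j}e^{(j+1)/16}\le3/2$. So, except with probability $e^{-x_\alpha-j-t}$,
$$X_\alpha\le\tfrac18\|h\|^2+32rx_\alpha+32r\Big(1+\frac t{j+1}\Big).$$
By (9), the contribution of $\alpha$ to $Z$ is at most $32r\,(t/(j+1)-4t_0)$. This is positive only if $j+1<t/(4t_0)$. In that case $r\le1\wedge2^{j+1}\rho_*\le\rho_t$, and the contribution is at most $32\rho_tt$.

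The exceptional events have total probability at most
$$e^{-t}\Big(\sum_{j\in\mathbb Z}e^{-|j|}+\sum_{i\ge1}e^{-i}\Big)<3e^{-t}.$$
This proves (6). Since $\rho_t\le\rho_*e^{t/4}$, integration of the tail gives (7). ∎

### 8.2. Proofs of Lemmas 1 and 2

**Proof of Lemma 1.** In type (a), $\dim U_k\le D(1+\pi^2/3)\le5D$.

In type (b), enlarge each interval but the last by the next point. Each enlarged interval violates a condition in (5). Every point lies in at most two enlarged intervals, and every increment of $w_k$ in at most one. So the three conditions are violated fewer than $2D$, $2D$ and $D$ times, and again $\dim U_k\le5D$. This gives the first part of (3).

Labelings with $\tau(z)=\tau$ have at most $nL/\tau$ possible positions for a switch. Hence at most $e^{\operatorname{pen}(z)}$ labelings share the values $m,S(z),\tau(z)$. Summing over powers of two $\tau\le nL/S$,
$$\sum_{m,z}e^{-2\operatorname{pen}(z)}\le\sum_mm^{-4}\Big(1+\sum_{S\ge1}e^{-S}\sum_\tau\frac{\tau S}{nL}\Big)<3.$$
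For a fixed $z$, the sum of $e^{-2|J|\log(eML/|J|)}$ over $J$ is at most $\sum_{j\ge1}e^{-j}<0.6$. There are at most $3M$ smoothing spaces of each order, and $\sum_D3Me^{-5MD}<0.1$. The sum in (3) is thus less than $e^{-1}+2.1e^{-2}<1$. ∎

**Proof of Lemma 2 for $\nu\ne1/2$.** Use type (a) with $q=\lceil\log_2\min(P_S,L/D)\rceil$, and write $\|g\|_L=\|g\|/\sqrt L$.

By (H1), the form $\|\cdot\|_{w_k}^2$ on $(E_i,\|\cdot\|_L)$ has trace at most $\kappa2^{i+1}DW_k$. Every discarded eigenvalue is therefore at most $\kappa2^{i+1}W_k\min(i+1,q-i)^2$. The component of $g_k$ beyond the first $2^iD$ basis vectors has $\|\cdot\|_L$-norm at most $R(2^iD)^{-\nu}$. By the triangle inequality, the $\|\cdot\|_{w_k}$-distance from $g_k$ to $U_k$ is at most
$$RD^{-\nu}\Big[\sqrt{2\kappa W_k}\sum_{i<q}2^{i(1/2-\nu)}\min(i+1,q-i)+\sqrt{L\|w_k\|_\infty}\;2^{-q\nu}\,\mathbb I(2^qD<L)\Big].$$
The sum over $i$ is $\lesssim1$ if $\nu>1/2$ and $\lesssim2^{q(1/2-\nu)}$ if $\nu<1/2$. In both cases its square is $\lesssim\Gamma(D)$.

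By (2), $\sum_k\|w_k\|_\infty\lesssim n^2P_S$. If $2^qD<L$, then $P_S<L/D$ and $2^q\ge P_S$, so $P_S2^{-2q\nu}\le P_S^{1-2\nu}\le\Gamma(D)$. Now square, sum over $k$, and use (1) and (2). ∎

**Proof of Lemma 2 for $\nu=1/2$.** We use type (b). Partitions adapted to a weight go back to Birman and Solomyak (1967) and, at critical smoothness, to Solomyak (1994).

Let $\hat g(j)=L^{-1}\sum_lg(l)e^{-2\pi\mathrm ijl/L}$ for $-L/2<j\le L/2$, so that
$$|g|_{1/2}^2\asymp\sum_j|j|\,|\hat g(j)|^2.\tag{11}$$
For an interval $I$, put
$$\mathcal E_I=\sum_{l<l',\ l,l'\in I}\frac{(g(l)-g(l'))^2}{(l-l')^2}.$$
By Parseval's identity,
$$\mathcal E_{[L]}\le4L\sum_j|\hat g(j)|^2\sum_{x\ge1}\frac{\sin^2(\pi jx/L)}{x^2}\lesssim|g|_{1/2}^2.\tag{12}$$

Split $I$ recursively into halves whose sizes differ by at most one. For a split $I'=I'_-\cup I'_+$, let $e(I')$ be the difference of the means of $g$ on the two halves. Jensen's inequality gives
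$$e^2(I')\le\frac92\sum_{l\in I'_-,\,l'\in I'_+}\frac{(g(l)-g(l'))^2}{(l-l')^2}.$$
Each pair $l<l'$ is separated exactly once, so $\sum_{I'}e^2(I')\le\frac92\mathcal E_I$.

Let $g^{(q)}$ be the function of interval means after $q\ge1$ rounds of splitting. By Cauchy–Schwarz, $|g^{(q)}-g^{(0)}|^2\lesssim q\mathcal E_I$ at every point. Intervals split in later rounds have length at most $2^{1-q}|I|$. By orthogonality, $\sum_{l\in I}(g-g^{(q)})^2(l)\lesssim2^{-q}|I|\mathcal E_I$. Thus, for any weight $w$,
$$\sum_{l\in I}w(l)(g-g^{(0)})^2(l)\lesssim\mathcal E_I\Big[q\sum_{l\in I}w(l)+2^{-q}|I|\max_Iw\Big].$$

Apply this to $g_k$ and $w_k$ on each interval of the partition. Singletons contribute no error. On the other intervals, (5) gives
$$|I|\max_Iw_k\le W_k/D+(L/D)\min(v_k/D,N).$$
Summing over $I$ by (12) and over $k$ by (2), the squared distance is
$$\lesssim\frac{n^2LR^2}D\Big[q+2^{-q}\min\Big\{m^2,\frac S{nD}\Big\}\Big].$$
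Take $q=\lceil\Gamma(D)/\log2\rceil$. ∎

### 8.3. Proofs of Theorem 2 and Corollary 2

**Proof of Theorem 2.** Here $\rho_*\le\rho$. The zero space in (7) gives the bound $C\rho^2n^2L$.

For the other bound, let $\theta^*=\theta(z,G)$, and let $\tau$ be the largest power of two not exceeding $1\vee(n\rho)^{-1}$. Freeze the labels on windows of length $\tau$ by setting
$$z'_l=z_{\tau\lfloor(l-1)/\tau\rfloor+1}.$$
This changes at most $S(\tau-1)$ labels, so
$$\|\theta(z',G)-\theta^*\|^2\le S(\tau-1)n\rho^2\le\rho S\lesssim\rho\,\mathrm{Cl}.$$
Also $S(z')\le S$, and $\tau$ divides all switch times of $z'$. Since $x\log(e+b/x)$ increases in $x$ for $b>0$, and $1/\tau\le2(1\wedge n\rho)$,
$$\operatorname{pen}(z')\le(n+S)\log m+S\log\Big(e+\frac{enL}{\tau S}\Big)\lesssim\mathrm{Cl}.$$

For (i), apply Lemma 2 to $z'$ with $D=D^*+1$, provided $D^*<L$. By maximality of $D^*$,
$$n^2LR^2D^{-2\nu}\Gamma(D)\le\rho m^2D\le2\rho m^2D^*.$$
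If $D^*=L$, use type (a) with $D=L$, which contains $\theta(z',G)$. In both cases the penalty is $\lesssim\mathrm{Cl}+m^2D^*$, and (7) gives the claim.

For (ii), $z'$ inherits the bound on class sizes, so $w_k\le(\aleph n/m)^2$. Type (a) with $q=0$ then has squared bias $\lesssim n^2LR^2D^{-2\nu}$, and we conclude as before.

For (iii), use $V(z',J)$, where $|J|=s$ and $J$ contains the nonzero coefficients. ∎

**Proof of Corollary 2.** Classify the nodes by the interval containing $\zeta_i$. In the second case, first subdivide the intervals into at most $h+r_0$ pieces of length at most $1/h$, where $h=\lceil(\rho n^2)^{1/(2\nu_1+2)}\rceil$. Then $h^{-2\nu_1}\le\eta$. In both cases, the number $m$ of occupied classes satisfies $m\le\bar m$ and $m^2\le C\rho n^2\eta$.

Use type (a) with $q=0$, and approximate $b_1,\dots,b_D$ by constants on each block. By (7),
$$\mathbb E\|\widehat\Lambda-\Lambda\|^2\le C\rho^2n^2\big[D\eta+D^{-2\nu_2}\,\mathbb I(D<L)\big]+C\rho n\log\bar m.$$
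Take $D=L\wedge\lceil\eta^{-1/(2\nu_2+1)}\rceil$. ∎

### 8.4. Proofs of Theorems 3 and 4

We use a standard combination of the arguments of Assouad and Fano (see Tsybakov, 2009).

**Lemma 3.** *Let $Q\ge2$, and let $\theta(\omega)$, $\omega\in[Q]^B$, be vectors of probabilities whose coordinates either do not depend on $\omega$ or lie in $[\rho/4,3\rho/4]$. Suppose that $\|\theta(\omega)-\theta(\omega')\|^2$ is always at least $\Delta\,d_H(\omega,\omega')$, and is at most $\rho\log Q/128$ when $d_H(\omega,\omega')=1$. Then every estimator $\widetilde\theta$ satisfies*
$$\max_\omega\mathbb P_\omega\big\{\|\widetilde\theta-\theta(\omega)\|^2\ge B\Delta/40\big\}\ge1/9.$$

**Proof.** Let $\theta(\widetilde\omega)$ be nearest to $\widetilde\theta$. Then $\|\widetilde\theta-\theta(\omega)\|^2\ge\Delta\,d_H(\widetilde\omega,\omega)/4$.

The Kullback divergence between Bernoulli laws with means $x,y\in[\rho/4,3\rho/4]$ is at most $16(x-y)^2/\rho$. Neighboring hypotheses thus have divergence at most $\log Q/8$.

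Draw $\omega$ uniformly and condition on all coordinates except $\omega_b$. Fano's inequality for $Q\ge3$, and Pinsker's for $Q=2$, give $\mathbb P(\widetilde\omega_b\ne\omega_b)\ge1/5$. Hence $\mathbb E\,d_H(\widetilde\omega,\omega)\ge B/5$. Since $d_H\le B$, it follows that $d_H\ge B/10$ with probability at least $1/9$. ∎

We say that a construction *yields* $x$ if Lemma 3 applies with $B\Delta\gtrsim x$. It suffices to yield each term of the rate, truncated at $\rho^2n^2L$, since the largest term is comparable to the sum. Below, $c_0$ is a sufficiently small constant.

#### The clustering error

Let $n'$ and $m'$ be the largest powers of two not exceeding $n/2$ and $m\wedge(n/2)$, respectively. Then $m'\ge2$ and $\log m'\asymp\log m$.

As in Gao et al. (2015), we keep a reference set of nodes fixed. Spread $n'$ nodes evenly over $m'$ classes, call another $n'$ nodes *movers*, and leave the rest in class 1. On these classes, let $G$ be constant in time and equal to $\rho/2$ plus $\delta$ times the symmetric Sylvester–Hadamard matrix, with $\delta\le\rho/4$. Set the other curves to zero.

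Distinct Hadamard rows differ in half of their entries. So, for labelings that differ only on movers,
$$\tfrac12n\delta^2d_H(z,z')\le\|\theta(z,G)-\theta(z',G)\|^2\le4n\delta^2d_H(z,z'),\tag{13}$$
where $d_H$ counts pairs of a node and an instant.

**Initial labels.** Give each mover an arbitrary constant label. Take $B=n'$, $Q=m'$ and $\delta^2=c_0\min\{\rho^2,\rho\log m'/(nL)\}$. This yields
$$\min\{\rho^2n^2L,\ \rho n\log m\}.\tag{14}$$
If $L<4$ or $S\le1$, then $\mathrm{Cl}\lesssim n\log m$ under our assumptions, and (14) suffices.

**Switches.** Let $L\ge4$ and $S\ge2$. Let $L'$ and $B$ be the largest powers of two not exceeding $L/4$ and $1\vee(S/64)$, respectively. Then $B\asymp S$, and $Y=n'L'/B$ is a power of two with $Y\ge2$ and $Y\asymp nL/S$. Choose a power of two $K\in[2,Y]$ and put $\ell=Y/K$. Suppose for now that $\ell\le L'$.

Number the movers $0,\dots,n'-1$. A *cell* is a pair $(i,x)$, where $i$ is a mover, $0\le x<L'$ and $x\equiv i\pmod\ell$. It represents mover $i$ during the instants $2x+1,\dots,2x+2\ell-1$. The cells are disjoint, and there are $n'L'/\ell=BK$ of them. Order them by $x$ and cut the list into $B$ consecutive batches of size $K$.

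The coordinate $\omega_b$ selects one cell in batch $b$ and a label in $\{2,\dots,m'\}$ for it. Outside the selected cells, movers have label 1. Thus $Q=K(m'-1)\ge K\vee m'$.

These labelings have at most $2B\le S$ switches. Switches into cells occur at even times and switches out of cells at odd times. All switches at a given time therefore come from cells with the same $x$. If $\ell>n'$, there is at most one such cell. Otherwise there are $n'/\ell$ of them and, all sizes being powers of two, they meet exactly $1\vee(B/L')$ batches. In either case, at most $\lceil S/L\rceil$ switches occur at one time.

Each changed coordinate of $\omega$ changes between $\ell$ and $4\ell$ labels, within its own batch. By (13), the choice $\delta^2=c_0\min\{\rho^2,\rho\log Q/(n\ell)\}$ yields
$$\rho S\min\{n\rho Y/K,\ \log Q\}.\tag{15}$$
We use two values of $K$.

- For $K=2$, (15) is $\gtrsim\min\{\rho^2n^2L,\rho S\log m\}$.
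- Put $X=Y(1\wedge n\rho)$, and let $K$ be the smallest power of two not below $2\vee\sqrt X$. Then $K\le Y$, $\log K\gtrsim\log(1+X)$ and $n\rho Y/K\gtrsim X\wedge\sqrt X\ge\log(1+X)$. So (15) is $\gtrsim\rho S\log(1+X)$.

If $\ell>L'$ for one of these values, then $BK<n'$. The corresponding term, $S\log m$ or $S\log(1+X)$, is then $\lesssim n\log m$ and is covered by (14). Altogether, we have yielded
$$\min\{\rho^2n^2L,\ \rho\,\mathrm{Cl}\}.\tag{16}$$

#### The nonparametric error in Theorem 3

Let $D=D^*$. Set $p=1$ if $D=1$ or $\nu>1/2$. Otherwise set
$$p=1\vee\lfloor\sqrt y/2\rfloor,\qquad y=\begin{cases}\min\{m^2,S/n,L/D\},&\nu<1/2,\\ \min\{m^2,S/(nD)\},&\nu=1/2.\end{cases}$$
Let $P=p^2$ and $\mu=\lfloor m/(2p)\rfloor$, so that $\mu^2P\asymp m^2$. Call the case $\nu=1/2$, $p\ge2$ *critical*. For $D\ge2$, we have $\Gamma(D)\asymp\log P$ in the critical case and $\Gamma(D)\asymp P^{1-2\nu}$ otherwise.

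**The labeling.** All hypotheses will share one labeling. Divide the nodes into $\mu$ left and $\mu$ right groups, of sizes between $n/(4\mu)$ and $n/\mu$. Give each group $p$ classes of its own, indexed by $\mathbb Z_p$.

In *state* $(i,j)\in\mathbb Z_p^2$, every left group occupies its class $i$ and every right group its class $j$. Each left–right pair $k$ of classes belongs to exactly one state. Its weight $w_k(l)$ is always at most $(n/\mu)^2$, and is at least $(n/(4\mu))^2$ in that state.

If $p=1$, there are no switches. We call $[L]$ the *plateau* of the single state, and we call all left–right pairs *active*.

If $p\ge2$, order the states as $(i,j-i)$, with $(i,j)\in\{0,\dots,p-1\}^2$ running lexicographically. Cyclically consecutive states differ in one coordinate. We run through this cycle $U$ times, where $U=D$ in the critical case and $U=1$ otherwise. Since $4nPU\le S\le nL$,
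$$\ell:=\lfloor L/(2PU)\rfloor\ge nL/S.$$
Allot consecutive segments of length $2\ell$ to the $PU$ visits. In the first half of each segment after the first, move the nodes into the new state, at most $\lceil S/L\rceil$ at a time. The second half of a segment is a *plateau* of its state. Nothing moves after the last segment. There are at most $nPU\le S$ switches.

Call a left–right pair *active* unless it belongs to the last state of the cycle. Only one side moves at a time, so the weight of an active pair vanishes at distance greater than $\ell$ from the plateaus of its state.

**The hypotheses.** For each active pair $k$, we construct $\psi_1,\dots,\psi_D\in\mathbb R^L$ with the following properties. For a number $h\asymp L/(PD)$ and all $x\in\{-1,0,1\}^D$, the vector $\psi_x=\sum_bx_b\psi_b$ satisfies
$$\|\psi_x\|_\infty\lesssim1,\qquad\|\psi_x\|_{w_k}^2\asymp(n/\mu)^2h\|x\|^2,\qquad|\psi_x|_\nu^2\lesssim\frac{D^{2\nu}}{\Gamma(D)}\,\mathbb I(D\ge2).\tag{17}$$

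Granting this, set $g_k=\rho/2+\delta\psi_{\omega^k}$ with $\omega^k\in\{0,1\}^D$ for the active pairs. Set the other curves to zero, and take
$$\delta^2=c_0\min\{\rho^2,\ \rho m^2D/(n^2L)\}.$$
The perturbed curves lie in $[\rho/4,3\rho/4]$. They satisfy $|g_k|_\nu\le R$, because $D^{2\nu+1}\le A\Gamma(D)$ when $D=D^*\ge2$.

There are $B\asymp m^2D$ binary coordinates, and $(n/\mu)^2h\asymp n^2L/(m^2D)$. By (1) and (17), Lemma 3 applies and yields
$$\delta^2n^2L\asymp\min\{\rho^2n^2L,\ \rho m^2D^*\}.$$
Together with (16), this proves Theorem 3. It remains to establish (17).

**Noncritical case.** If $D=1$, take $\psi_1=\mathbf 1$. Otherwise, place $D$ disjoint intervals $I_b$ of the largest possible common length $h$ in the plateau. Then $h\ge1$ and $h\asymp L/(PD)$, since $4PD\le L$ when $p\ge2$.

Let $D'=\lceil16\kappa L/h\rceil$ and $\psi_b=\mathbf K\mathbf 1_{I_b}$, where $\mathbf K=\mathbf K_{D'}$ if $D'<L$ and $\mathbf K$ is the identity otherwise. By (H2) and symmetry, $\mathbf K$ has norm at most $\kappa$ on $\ell_\infty$ and on $\ell_2$. This gives the first bound in (17) and the upper half of the second. It also gives
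$$|\psi_x|_\nu^2\le D'^{\,2\nu}\kappa^2Dh/L\lesssim D^{2\nu}P^{2\nu-1}.$$

At least $h/2$ points of $I_b$ lie at distance at least $h/4$ from its complement. At these points, (H2) gives $|\psi_x(l)-x_b|\le8\kappa L/(D'h)\le1/2$. Hence $\sum_{l\in I_b}\psi_x^2(l)\ge hx_b^2/8$, which proves the remaining lower bound.

**Critical case.** Let $I_1,\dots,I_D$ be the plateaus, $h=\ell$ and $q=\lfloor\log_2P\rfloor$. We use discrete versions of the logarithmic test functions of Moser (1971):
$$\psi_b=\frac1q\sum_{i=0}^{q-1}\chi_{b,i},\qquad\chi_{b,i}(l)=\Big(1-\frac{d(l,I_b)}{2^ih}\Big)_+.$$
The plateaus are at circular distance greater than $(2P-1)h$ from one another, and $2^ih\le Ph/2$. So the $\psi_b$ have disjoint supports, take values in $[0,1]$, and equal 1 on $I_b$. The support of $\psi_b$ contains at most $3h$ points where $w_k\ne0$. This proves the first two relations in (17).

For the third, put $f_i=\sum_bx_b\chi_{b,i}$ and $\lambda_i=L/(2^ih)$. With circular increments,
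$$\|f_i\|^2\le3D2^ih,\qquad\sum_l(f_i(l+1)-f_i(l))^2\le2D/(2^ih).$$
By Parseval's identity, $\sum_j(\lambda_i+j^2/\lambda_i)|\hat f_i(j)|^2\le4D$. The $\lambda_i$ form a geometric sequence, so $\sum_i|j|/(\lambda_i+j^2/\lambda_i)\le4$ for every $j$. Cauchy–Schwarz now gives
$$\sum_j|j|\,\Big|\sum_i\hat f_i(j)\Big|^2\le16qD.$$
By (11), $|\psi_x|_{1/2}^2\lesssim D/q\asymp D/\Gamma(D)$. ∎

#### Proof of Theorem 4

Let $m_1=m\wedge\lfloor\sqrt s\rfloor$, so that $m_1\ge2$ and $m_1\asymp m$. The clustering constructions with $m_1$ classes use at most $m_1^2\le s$ nonzero coefficients. Thus (16) holds for $\mathcal D_0$, and it remains to yield $\rho s\lambda$.

Put $s_0=\lceil s/m^2\rceil\le L$. Then $s_0\asymp s/m^2$ and $\log(eL/s_0)\asymp\lambda$. We use two known facts.

- For $1\le s_1\le L/4$, there is a family of $s_1$-subsets of $[L]$ with pairwise symmetric differences at least $s_1/2$ and log-cardinality at least $0.233\,s_1\log(L/s_1)$ (Massart, 2007, Lemma 4.10).
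- Any $s_1\le L$ vectors in $[-1,1]^L$ have a signed sum of sup-norm at most $C\sqrt{s_1\log(2L/s_1)}$ (Spencer, 1985).

If $L\ge4$, take the family with $s_1=s_0\wedge\lfloor L/4\rfloor$. If $L<4$, take $\{\emptyset,\{1\}\}$. For each set $J$ in the family, choose signs minimizing the sup-norm of $\psi_J=\sum_{j\in J}\pm\varphi_j$. We obtain $Q\ge2$ vectors with
$$\log Q\gtrsim s_0\lambda,\qquad\|\psi_J\|_\infty^2\lesssim s_0(s_0\wedge\lambda),\qquad\|\psi_J-\psi_{J'}\|^2\asymp Ls_0\quad(J\ne J').$$

Use the labeling above with $p=1$ and $\mu=\lfloor m_1/2\rfloor$. Give each of the $B=\mu^2$ left–right pairs one of the curves $\rho/2+\delta\psi_J$, where $\delta^2=c_0\rho m^2\lambda/(n^2L)$. Set the other curves to zero.

At most $\mu^2(1+s_0)\le s$ coefficients are nonzero. By (8), the perturbed curves lie in $[\rho/4,3\rho/4]$. Changing one curve moves $\theta$ by a squared distance of order $c_0\rho s_0\lambda$, and these squared distances add by (1). Lemma 3 therefore yields $\mu^2\rho s_0\lambda\asymp\rho s\lambda$. ∎
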